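\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\re}{Re}

\title{Sobolev extension operators of high order\\ and the growth of their norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the norm of an extension operator for $W^{m,p}$, $1\le p\le\infty$, has to grow with $m$. On an interval the least norm is $\exp(2Gm/\pi+O(\log m))$, where $G$ is Catalan's constant. On the half-line the exponent doubles if the operator must also serve all lower orders. For a single operator that serves every order, as in Stein's theorem, we give a necessary and sufficient condition on the norms when the domain is a half-space or a Lipschitz epigraph; in particular the growth $(m\log^a m)^{2m}$ is possible exactly when $a>1$. On a bounded Lipschitz domain the optimal growth is $(m^3/\log^2m)^m$, up to a factor $C^m$.
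\end{abstract}

\section{Introduction}
Extension operators reduce questions about Sobolev spaces on a domain to questions on $\R^n$, and they are a basic tool in partial differential equations, approximation theory and numerical analysis \cite{Adams,Burenkov}. The reflection method of Hestenes \cite{Hestenes} gives an operator for each fixed order $m$. Seeley \cite{Seeley} found one operator on a half-space that works for all orders, and Stein \cite[Chapter VI]{Stein} did the same for Lipschitz domains. Operators of this kind are now available for many other spaces and sets \cite{FJW,LuYao,Rogers,Rychkov}. Much less is known about the least possible norm. An exact value for $m=1$ on planar sectors was found recently by Frank and Ivanisvili \cite{FrankIvan}. The dependence on $m$ was studied by Burenkov and Gorbunov \cite{BurGor}, who gave two-sided bounds for Lipschitz domains. Kalyabin \cite{Kal02,Kal06} found the exact exponential rate $e^{4Gm/\pi}$ for the half-line and the Hilbert norm $(\|f\|_2^2+\|f^{(m)}\|_2^2)^{1/2}$.

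In those results the operator is chosen anew for each $m$. As far as we know, the exact rate has not been found for $p\ne2$ or for the usual norm, which contains all derivatives up to order $m$, and the optimal growth in the theorems of Seeley and Stein has remained open. Here we answer these questions: the first on intervals, and the second on Lipschitz domains in every dimension.

Section~\ref{sec:ext} has the definitions and the three main theorems. In Section~\ref{sec:butter} we study exponential sums whose Laplace transform has a Butterworth polynomial as denominator, and we apply them to intervals in Section~\ref{sec:interval}. Section~\ref{sec:stein} contains a derivative estimate for operators of Stein's type. It is used for Lipschitz epigraphs in Section~\ref{sec:special} and for bounded domains in Section~\ref{sec:bounded}, where the matching lower bounds are also proved.

\section{Extension operators}
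\label{sec:ext}

Let $\Omega\subset\R^n$ be open and $1\le p\le\infty$. Functions are complex valued, $\R_+=(0,\infty)$, and $W^{m,p}(\Omega)$ has the norm
\[ \|f\|_{m,p}=\max_{|\alpha|\le m}\|\partial^\alpha f\|_{L^p(\Omega)} . \]
Taking a sum instead of a maximum changes the norm by at most $(m+1)^n$, which affects none of our results. An extension operator is a linear map $E$ with $Ef=f$ on $\Omega$. Its norm from $W^{m,p}(\Omega)$ to $W^{m,p}(\R^n)$ is denoted by $\|E\|_{m,p}$. Adapting the terminology of \cite[Chapter 5]{Adams} to a fixed $p$, we call $E$
\begin{enumerate}
\item \emph{simple} of order $m$ if $\|E\|_{m,p}<\infty$;
\item \emph{strong} of order $m$ if $\|E\|_{k,p}<\infty$ for $0\le k\le m$;
\item \emph{total} if $\|E\|_{k,p}<\infty$ for all $k\ge0$.
\end{enumerate}
In one variable we also use the norm $[f]_{m,p}=\|f\|_p+\|f^{(m)}\|_p$. Let $G=\sum_{k\ge0}(-1)^k(2k+1)^{-2}$, so that $e^{2G/\pi}=1.7916\ldots$

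\begin{theorem}\label{thm:interval}
The following hold for $m\ge2$, uniformly in $1\le p\le\infty$.
\begin{enumerate}
\item[(a)] On a fixed interval $I\ne\R$, the infimum of $\|E\|_{m,p}$ over simple operators is $\exp(2Gm/\pi+O(\log m))$.
\item[(b)] On $\R_+$, the infimum of $\max_{k\le m}\|E\|_{k,p}$ over strong operators is $\exp(4Gm/\pi+O(\log m))$. The same is true of the least norm of a simple operator with respect to $[\,\cdot\,]_{m,p}$.
\end{enumerate}
\end{theorem}

The last statement extends Kalyabin's theorem to all $p$. For total operators exponential growth is impossible. A \emph{special Lipschitz domain} is a set $\{(x',x_n):x_n>\varphi(x')\}$ with $\varphi$ Lipschitz; half-spaces and half-lines are included.

\begin{theorem}\label{thm:special}
Let $\Omega$ be a special Lipschitz domain and $(M_m)_{m\ge0}$ a positive sequence. Put $\gamma_m=\inf_{k\ge m}M_k^{1/(2k)}$. There is a total extension operator with $\sup_m\|E\|_{m,p}/M_m<\infty$ if and only if
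\begin{equation}\label{criterion}
 \sum_{m=1}^\infty \frac1{\gamma_m}<\infty .
\end{equation}
In that case one operator works for all $p$.
\end{theorem}

On bounded domains the norms are larger. Put $\Lambda_m=m^3/\log^2m$ for $m\ge2$.

\begin{theorem}\label{thm:bounded}
Let $\Omega$ be a bounded Lipschitz domain.
\begin{enumerate}
\item[(a)] There are a total extension operator $E$ and a constant $C$ such that $\|E\|_{m,p}\le(C\Lambda_m)^m$ for all $m\ge2$ and all $p$.
\item[(b)] For every $p$ and every total extension operator $E$ there is $c>0$ such that $\|E\|_{m,p}\ge(c\Lambda_m)^m$ for infinitely many $m$. If $\Omega$ is convex or $p=\infty$, this holds for all $m\ge2$.
\end{enumerate}
\end{theorem}

We do not determine the powers of $m$ in Theorem~\ref{thm:interval}, nor the best $c$ and $C$ in Theorem~\ref{thm:bounded}. Throughout, $c$ and $C$ are positive constants that may change from line to line and never depend on the order of differentiation.

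\section{Butterworth polynomials}
\label{sec:butter}

Fix $m\ge2$. We write $X\preceq Y$ when $X\le Cm^CY$ with $C$ independent of $m$ and $p$. For a polynomial $P$, let $\|P\|$ be the sum of the moduli of its coefficients. The Butterworth polynomial \cite{Butterworth} is
\[ B(z)=\prod_{j=1}^m(z+\omega_j),\qquad \omega_j=e^{i\theta_j},\quad \theta_j=\frac{(2j-m-1)\pi}{2m}. \]
It is a product of factors $z^2+2z\cos\theta_j+1$, together with $z+1$ when $m$ is odd. These factors are palindromic and have positive coefficients. The $\omega_j^2$ are the roots of $w^m=(-1)^{m+1}$, so that
\begin{equation}\label{BB}
 B(z)B(-z)=1+(-1)^mz^{2m},\qquad |B(iy)|^2=1+y^{2m}\quad(y\in\R).
\end{equation}
Put $\beta=\|B\|=B(1)=\prod_j2\cos(\theta_j/2)$. The midpoint rule gives
\begin{equation}\label{beta}
 \log\beta=\frac m\pi\int_{-\pi/2}^{\pi/2}\log\Bigl(2\cos\frac\theta2\Bigr)\,d\theta+O(1/m)=\frac{2Gm}{\pi}+O(1/m).
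\end{equation}

For a polynomial $P$ of degree less than $m$, let
\[ u_P(x)=\frac1{2\pi i}\oint\frac{P(z)}{B(z)}e^{zx}\,dz,\qquad x\ge0, \]
where the contour surrounds the zeros of $B$. Expanding at infinity gives
\begin{equation}\label{laurent}
 \frac{P(z)}{B(z)}=\sum_{j\ge0}u_P^{(j)}(0)z^{-j-1},
\end{equation}
and $u_P^{(j)}=u_R$, where $R$ is the remainder of $z^jP$ modulo $B$. These exponential sums are the extremal functions of the $L^2$ theory in \cite{Kal02,Kal03}. The next estimate makes them usable for every $p$.

\begin{proposition}\label{prop:uP}
One has $\|u_P\|_{L^p(\R_+)}\le16m^3\|P\|$.
\end{proposition}

\begin{proof}
Let $\varepsilon=1/(2m^2)$. Since $\re\omega_j\ge1/m$, we may integrate over the boundary of $\{\re z\le-\varepsilon,\ |z|\le2m\}$, which has length at most $4\pi m$. For $z=-\varepsilon+iy$ we have $|z+\omega_j|\ge(1-\frac1{2m})|iy+\omega_j|$. Hence by \eqref{BB}
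\[ |B(z)|\ge\tfrac12\max(1,|y|)^m,\qquad\text{while}\qquad |P(z)|\le2\|P\|\max(1,|y|)^m . \]
For $|z|=2m$ we have $|B(z)|\ge(2m-1)^m\ge|z|^m/2$. So $|P/B|\le4\|P\|$ on the contour, and $|u_P(x)|\le8m\|P\|e^{-\varepsilon x}$.
\end{proof}

We first use this to prescribe derivatives at the origin.

\begin{proposition}\label{prop:jet}
For $y\in\mathbb C^m$ there is a function $u$ on $\R_+$, depending linearly on $y$, with $u^{(k)}(0)=y_k$ for $0\le k<m$ and $\|u\|_{m,p}\preceq\beta\max_k|y_k|$.
\end{proposition}

\begin{proof}
Write $B=z^{k+1}P_k+L_k$ with $\deg L_k\le k$, so that $\|P_k\|+\|L_k\|=\beta$. Then $P_k/B=z^{-k-1}+O(z^{-m-1})$, and by \eqref{laurent} the function $u=\sum_ky_ku_{P_k}$ has the required derivatives. The remainder of $z^jP_k$ modulo $B$ is $z^jP_k$ for $j\le k$ and $-z^{j-k-1}L_k$ for $k<j\le m$. Now apply Proposition~\ref{prop:uP}.
\end{proof}

An estimate in the other direction follows by duality.

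\begin{proposition}\label{prop:dual}
There are numbers $t_0,\ldots,t_{m-1}\ge0$ with $\sum_kt_k\ge\beta/2$ such that
\begin{equation}\label{dual}
 \Bigl|\sum_{k=0}^{m-1}t_kg^{(k)}(0)\Bigr|\preceq[g]_{m,p},\qquad g\in W^{m,p}(\R_+).
\end{equation}
There is also $v\in W^{m,p}(\R_+)$ with $[v]_{m,p}\preceq1$ and $v^{(k)}(0)=(-1)^{m-1-k}t_k$ for $0\le k<m$.
\end{proposition}

\begin{proof}
Define $T(z)=\sum_kt_kz^k$ by
\[ T(z)=\frac{B(z)}{z+1}\quad(m\text{ odd}),\qquad
   T(z)=\frac{(z+1)B(z)}{(z+\omega_1)(z+\overline{\omega}_1)}\quad(m\text{ even}). \]
Then $t_k=t_{m-1-k}\ge0$ and $T(1)\ge\beta/2$. Dividing a polynomial of degree at most $2m$ by one of its factors $z-\omega$, $|\omega|=1$, multiplies $\|\cdot\|$ by at most $2m$. Hence \eqref{BB} gives $\|B(z)T(-z)\|\preceq1$.

Write $B(z)T(-z)=z^mP(z)-R(z)$ with $\deg P,\deg R<m$, and put $v=u_P$. Then $v^{(m)}=u_R$, so Proposition~\ref{prop:uP} gives $[v]_{m,q}\preceq1$ for all $1\le q\le\infty$. The polynomial part of $z^mP/B$ is $T(-z)$, so \eqref{laurent} gives $v^{(m-1-k)}(0)=(-1)^kt_k$. Integration by parts yields
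\[ \int_0^\infty\bigl(gv^{(m)}-(-1)^mg^{(m)}v\bigr)\,dx=-\sum_{k=0}^{m-1}t_kg^{(k)}(0), \]
and \eqref{dual} follows from H\"older's inequality.
\end{proof}

\section{Extension from an interval}
\label{sec:interval}

By \eqref{beta}, Theorem~\ref{thm:interval} says that the least norms are $\beta$ and $\beta^2$, up to powers of $m$.

\subsection{Simple extension operators}

\begin{proof}[Proof of Theorem~\ref{thm:interval}(a)]
At a finite endpoint $a$ of $I$ we have $|f^{(k)}(a)|\le C\|f\|_{m,p}$ for $k<m$, where $C$ depends only on $I$. Beyond each such endpoint, continue $f$ by a translated or reflected function from Proposition~\ref{prop:jet} with matching derivatives. This gives an operator with $\|E\|_{m,p}\preceq\beta$.

For the lower bound we may assume that the right endpoint of $I$ is $0$. Then $f(x)=e^x$ has $\|f\|_{m,p}\le1$. Every extension $g\in W^{m,p}(\R)$ has $g^{(k)}(0)=1$ for $k<m$, and \eqref{dual} gives $\beta\preceq\|g\|_{m,p}$.
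\end{proof}

\subsection{Strong extension operators}

As in \cite[Chapter VI]{Stein}, we obtain kernels with prescribed moments from a contour integral. If $F$ is analytic for $\re z>0$, and continuous and $O(1/|z|)$ at infinity for $\re z\ge0$, then
\begin{equation}\label{cauchy}
 F(1)=\frac1{2\pi}\int_{-\infty}^\infty\frac{F(iy)}{1-iy}\,dy .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:interval}(b)]
Put
\[ W(z)=\frac{16\beta^2z^2}{(1+z)^4B(z)^2},\qquad d\mu(y)=\frac{W(iy)\,dy}{2\pi(1-iy)} . \]
Since $W(1)=1$, formula \eqref{cauchy} with $F=z^{2k}W$ gives $\int(-y^2)^k\,d\mu=1$ for $0\le k\le m$. Define
\[ Ef(x)=\int_{-\infty}^\infty f(-y^2x)\,d\mu(y),\qquad x<0 . \]
For $f\in W^{k,p}(\R_+)$, $k\le m$, the derivatives of $Ef$ of order less than $k$ then match at $0$. By Minkowski's inequality, $\|(Ef)^{(k)}\|_{L^p(-\infty,0)}$ is at most $\|f^{(k)}\|_p$ times
\[ \int|y|^{2k-2/p}\,d|\mu|
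 =\frac{8\beta^2}\pi\int_{-\infty}^\infty\frac{|y|^{2k}}{1+y^{2m}}\,\frac{|y|^{2-2/p}}{(1+y^2)^{5/2}}\,dy\le\frac{16\beta^2}\pi . \]
This proves both upper bounds.

Let $g\in W^{m,p}(\R)$ be any extension of the function $v$ in Proposition~\ref{prop:dual}. The $k$th derivative of $g(-x)$ at $0$ is $(-1)^{m-1}t_k$, so \eqref{dual} gives
\begin{equation}\label{lowerv}
 \frac{\beta^2}{4m}\le\sum_kt_k^2\preceq[g]_{m,p}.
\end{equation}
Since $[v]_{m,p}\preceq1$, this is the lower bound for the norm $[\,\cdot\,]_{m,p}$. Now let $E$ be strong and $K=\max_{k\le m}\|E\|_{k,p}$. The function $g_r(x)=(E[v(\cdot/r)])(rx)$ extends $v$, and
\[ \|g_r\|_p\le K\|v\|_p,\qquad \|g_r^{(m)}\|_p\le K\max_{k\le m}r^{m-k}\|v^{(k)}\|_p . \]
Using $g_r$ in \eqref{lowerv} and letting $r\to0$ gives $\beta^2\preceq K$.
\end{proof}

\section{Stein operators}
\label{sec:stein}

Let $\Omega=\{x_n>\varphi(x')\}$ be a special Lipschitz domain. Put $d(x)=\varphi(x')-x_n$ and $\Omega^-=\{d>0\}$. On $\Omega^-$ the function $d$ is comparable to the distance to $\Omega$. We follow Stein's construction \cite[Chapter VI, \S3]{Stein}, but with a real analytic regularized distance, so that it contributes only factors $C^m$. Let
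\[ \delta(x)=\frac{c_0}{J(x)},\qquad J(x)=\int_\Omega|x-y|^{-n-1}\,dy,\qquad x\in\Omega^- . \]
Since $\Omega$ contains a fixed cone at each boundary point, $J$ is comparable to $1/d$. Choose $c_0$ so that $2d\le\delta\le Cd$. If $\xi\in\mathbb C^n$ and $\max_i|\xi_i|\le c_1d(x)$ with $c_1$ small, then $\sum_i(x_i+\xi_i-y_i)^2/|x-y|^2$ is close to $1$, uniformly in $y\in\Omega$. So $J(x+\xi)$ is analytic on this polydisc, with $|J(x+\xi)-J(x)|\le J(x)/2$. Therefore $\delta(x+\xi)$ is analytic there and bounded by $Cd(x)$.

Let $\psi$ be a function on $[1,\infty)$ for which all the numbers
\[ K_j(\psi)=\sup_{\lambda\ge1}\lambda^{j+2}|\psi(\lambda)| \]
are finite. For $x\in\Omega^-$ put $x_\lambda=x+\lambda\delta(x)e_n$ and
\[ S_\psi f(x)=\int_1^\infty f(x_\lambda)\psi(\lambda)\,d\lambda,\qquad
   Hg(x)=\int_1^\infty g(x_\lambda)\,\frac{d\lambda}{\lambda^2}. \]
We say that $\psi$ \emph{reproduces degree $N$} if $\int Q\psi\,d\lambda=Q(0)$ for all polynomials $Q$ of degree at most $N$. In that case $S_\psi P=P$ for polynomials $P$ on $\R^n$ of degree at most $N$. For $g\ge0$, the substitution $\lambda\delta-d=ud$ gives $Hg(x)\le C\int_1^\infty g(x',\varphi(x')+ud(x))u^{-2}\,du$. Minkowski's inequality then shows that
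\begin{equation}\label{hardy}
 \|Hg\|_{L^p(\Omega^-)}\le C\|g\|_{L^p(\Omega)} .
\end{equation}
We write $|D^jf|=\max_{|\alpha|=j}|\partial^\alpha f|$. Its $L^p$ norm is at most $C^j\|f\|_{j,p}$.

\begin{proposition}\label{prop:deriv}
Let $f\in C_c^\infty(\R^n)$, $x\in\Omega^-$, $d=d(x)$ and $0\le k,l\le m$. Let $P$ be the Taylor polynomial of $f$ of degree $l-1$ at $x+\delta(x)e_n$, with $P=0$ if $l=0$. Then
\[ |D^kS_\psi(f-P)(x)|\le C^{m+1}\frac{k!}{l!}\sum_{j=l}^m d^{\,j-k}K_j(\psi)\,H|D^jf|(x), \]
where $P$ is held fixed in the differentiation and $C$ depends only on $\Omega$. If $\psi$ vanishes for $\lambda>\lambda_0$, the integral defining $H$ may be restricted to $\lambda\le\lambda_0$.
\end{proposition}

\begin{proof}
Let $h=f-P$. The derivatives of order $k$ of $\xi\mapsto h(x+\xi+\lambda\delta(x+\xi)e_n)$ at $\xi=0$ do not change if $h$ is replaced by its Taylor polynomial of degree $k$ at $x_\lambda$. After this replacement the function is analytic on the polydisc above, where its argument stays within $C\lambda d$ of $x_\lambda$. Cauchy's estimate gives
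\begin{equation}\label{cauchyest}
 |D^kS_\psi h(x)|\le C^m\frac{k!}{d^k}\sum_{j=0}^k\frac{d^j}{j!}\int_1^\infty\lambda^j|\psi(\lambda)|\,|D^jh(x_\lambda)|\,d\lambda .
\end{equation}
For $j\ge l$ we have $D^jh=D^jf$, and the integral is at most $K_j(\psi)H|D^jf|(x)$. For $j<l$, Taylor's formula gives
\[ |D^jh(x_\lambda)|\le\frac{\delta(x)^{l-j}\lambda^{l-j-1}}{(l-j-1)!}\int_1^\lambda|D^lf(x_\sigma)|\,d\sigma . \]
Insert this in \eqref{cauchyest} and change the order of integration. Since
\[ \int_\sigma^\infty\lambda^{l-1}|\psi(\lambda)|\,d\lambda\le\frac{K_l(\psi)}{\sigma^2},\qquad
   \sum_{j<l}\frac1{j!\,(l-j-1)!}\le\frac{4^l}{l!}, \]
the terms with $j<l$ are together bounded by the term $j=l$ in the statement. No points $x_\lambda$ with $\lambda>\lambda_0$ have been used.
\end{proof}

The next proposition reduces the work to estimates for smooth functions.

\begin{proposition}\label{prop:glue}
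Let $E$ be linear, with $Ef=f$ on $\Omega$ and $|Ef|\le CH|f|$ on $\Omega^-$. Suppose that for $f\in C_c^\infty(\R^n)$ the function $Ef$ is smooth on $\Omega^-$ and satisfies there, for all $m,q\ge0$,
\[ |D^mEf|\le A_m\sum_{j=0}^mH|D^jf|,\qquad Ef-f=O(d^q). \]
Then $E$ is total and $\|E\|_{m,p}\le1+C^{m+1}\max_{k\le m}A_k$ for all $p$.
\end{proposition}

\begin{proof}
For $f\in C_c^\infty(\R^n)$, each derivative of $u=Ef-f$ is bounded on $\Omega^-$. On a ball in $\Omega^-$ with center $x$ and radius $r$ comparable to $d(x)$,
\[ |D^ju(x)|\le C_{j,q}\bigl(r^{-j}\sup|u|+r^q\sup|D^{j+q}u|\bigr). \]
So every derivative of $u$ is $O(d^q)$ for every $q$, and $Ef$ is smooth on $\R^n$. For such $f$ the bound follows from \eqref{hardy}.

Approximate a general $f\in W^{m,p}(\Omega)$ by functions $f_i\in C_c^\infty(\R^n)$, using mollifiers supported in a narrow downward cone and cutoffs at infinity. If $p<\infty$, then $f_i\to f$ in $W^{m,p}(\Omega)$, and $Ef_i\to Ef$ in $L^p$ by \eqref{hardy}. If $p=\infty$, then $\limsup\|f_i\|_{m,\infty}\le\|f\|_{m,\infty}$ and $f_i\to f$ boundedly almost everywhere, so that $Ef_i\to Ef$ boundedly almost everywhere. In both cases the bound passes to the limit.
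\end{proof}

\section{Total extension from special Lipschitz domains}
\label{sec:special}

We now prove Theorem~\ref{thm:special}.

\subsection{The kernel}

Assume \eqref{criterion}. Let $\varepsilon>0$, put $a_j=\varepsilon\gamma_j$, and define
\[ W(z)=\frac z{(1+z)^3}\prod_{j=1}^\infty\Bigl(1+\frac z{a_j}\Bigr)^{-2},\qquad\re z\ge0 . \]
The product converges by \eqref{criterion}, and $W(1)\ne0$. Since $|1+z/a_j|\ge\max(1,|z|/a_j)$, the function $W$ decays faster than any power. So for every polynomial $Q$, formula \eqref{cauchy} gives
\[ Q(0)=\frac1{2\pi W(1)}\int_{-\infty}^\infty Q(1+y^2)\frac{W(iy)}{1-iy}\,dy . \]
The substitution $\lambda=1+y^2$ yields a kernel $\psi$ that reproduces every degree and satisfies $|\psi(\lambda)|\le C_\varepsilon\lambda^{-2}\prod_j(1+y^2/a_j^2)^{-1}$. The $a_j$ are nondecreasing and tend to infinity, and $\gamma_m^{2m}\le M_m$. Hence
\[ K_m(\psi)\le C_\varepsilon\prod_{j=1}^m\max(1,a_j^2)\le C_\varepsilon'\varepsilon^{2m}M_m . \]

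Put $Ef=S_\psi f$ on $\Omega^-$. Proposition~\ref{prop:deriv} with $k=l=m$ gives $|D^mEf|\le C^{m+1}K_m(\psi)H|D^mf|$, because $S_\psi P=P$ has degree less than $m$. Taylor's formula at $x$ gives $Ef-f=O(d^q)$ for every $q$. By Proposition~\ref{prop:glue},
\[ \|E\|_{m,p}\le1+C_\varepsilon'C^{m+1}\varepsilon^{2m}M_m , \]
with $C$ independent of $\varepsilon$ and $p$. Choose $\varepsilon^2=1/C$. As $M_m\to\infty$, this proves that \eqref{criterion} is sufficient.

\subsection{Dilations and the Stieltjes moment problem}

For the converse we first average over dilations at a boundary point.

\begin{proposition}\label{prop:average}
Suppose that $\|E\|_{m,p}\le CM_m$ for all $m$. Then there is a linear map $A:C_c^\infty(\R)\to C^\infty(\R)$ that commutes with $x\,d/dx$, satisfies $Af=f$ on $\R_+$, and obeys
\begin{equation}\label{Abound}
 \|(Af)^{(m)}\|_{L^p(\R)}\le C^{m+1}M_m\|f^{(m)}\|_{L^p(\R_+)},\qquad m\ge0 .
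\end{equation}
\end{proposition}

\begin{proof}
By Rademacher's theorem $\partial\Omega$ has a tangent plane at some point. A rigid motion changes $\|E\|_{m,p}$ by at most $C^m$. So we may assume that, on any bounded set and for any $\varepsilon>0$, the set $\Omega/r$ lies between $\{x_n>\varepsilon\}$ and $\{x_n>-\varepsilon\}$ when $r$ is small.

Let $\Lim$ be a Banach limit at $0$ for the multiplicative group $\R_+$. It is a linear functional on bounded functions that extends $\lim_{r\to0}$, is invariant under $r\mapsto\lambda r$, and satisfies $|\Lim w|\le\limsup_{r\to0}|w(r)|$. For $F,\Theta\in C_c^\infty(\R^n)$ put
\[ F_r(x)=(E[F(\cdot/r)])(rx),\qquad b(F,\Theta)=\Lim_r\int F_r\Theta\,dx . \]
We have $F_r=F$ on $\Omega/r$, and
\[ \|\partial_n^mF_r\|_p\le\|E\|_{m,p}\max_{|\alpha|\le m}r^{m-|\alpha|}\|\partial^\alpha F\|_{L^p(\Omega/r)} . \]
The case $m=0$ shows that $b$ is defined. Moreover $b(F,\Theta)=\int F\Theta$ when $\Theta$ is supported in $\{x_n>0\}$, and, with $1/p+1/p'=1$,
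\[ |b(F,\partial_n^m\Theta)|\le\|E\|_{m,p}\max_{|\alpha|=m}\|\partial^\alpha F\|_{L^p(x_n>0)}\|\Theta\|_{p'} . \]
The invariance of $\Lim$ gives $b(F(\lambda\cdot),\lambda^n\Theta(\lambda\cdot))=b(F,\Theta)$ for $\lambda>0$.

Fix a real $\chi\in C_c^\infty(\R^{n-1})$ with $\int\chi^2=1$. For $f,\eta\in C_c^\infty(\R)$ define
\[ \langle Af,\eta\rangle=\Lim_\rho\, b\bigl(\chi(\rho x')f(x_n),\ \rho^{n-1}\chi(\rho x')\eta(x_n)\bigr), \]
or simply $b(f,\eta)$ if $n=1$. In the bound for $b$, the powers of $\rho$ coming from the two norms cancel, and each derivative in $x'$ contributes a further factor $\rho$. Hence
\[ |\langle Af,\eta^{(m)}\rangle|\le C^{m+1}M_m\|f^{(m)}\|_{L^p(\R_+)}\|\eta\|_{p'} . \]
So every derivative of the distribution $Af$ is in $L^p$, or is a finite measure if $p=1$. It follows that $Af$ is smooth and that \eqref{Abound} holds. Clearly $Af=f$ on $\R_+$. The invariance of both limits gives $A[f(\lambda\cdot)]=(Af)(\lambda\cdot)$. By \eqref{Abound} with $m=0$ we may differentiate this at $\lambda=1$, so $A$ commutes with $x\,d/dx$.
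\end{proof}

We use Carleman's criterion \cite[Chapter I]{ShohatTam}: if a positive measure on $[0,\infty)$ has moments $\tau_j$ with $\sum_j\tau_j^{-1/(2j)}=\infty$, then no other positive measure on $[0,\infty)$ has the same moments.

\begin{proof}[Proof that \eqref{criterion} is necessary]
Since $\|E\|_{m,p}\ge1$, we have $M_m\ge c$. Fix a nonzero $h\in C_c^\infty(1,2)$ and put $g=Ah$. Choose $f_k\in C_c^\infty(\R)$ with $f_k=0$ on $[2,\infty)$ and $f_k^{(k)}=x^{-k}h$ on $\R_+$. The operator $x^kd^k/dx^k$ is a polynomial in $x\,d/dx$, and by \eqref{Abound} the function $Af$ depends only on $f|_{\R_+}$. Therefore
\[ x^{-k}g=(Af_k)^{(k)},\qquad \|x^{-k}g\|_p\le C^{k+1}M_k . \]
Let $k\ge2$. Use this bound for $|x|\le1$, and use $g\in L^p$ for $|x|\ge1$, to get
\[ \int_\R|x|^{-k}|g|\,dx\le C^kM_k . \]
In particular $(Af_k)^{(k-1)}$ has a limit at $-\infty$. The limit is $0$, because $Af_k\in W^{1,p}(\R)$ is bounded. Thus
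\[ \int_\R x^{-k}g\,dx=0,\qquad k\ge2 . \]

Let $\nu$ be the image of $x^{-2}g(x)\,dx$ under $t=1-1/x$. As $g=h$ on $\R_+$, this is a nonzero complex measure on $[0,\infty)$, and all its moments vanish. The positive and negative parts of its real part have equal moments, and so do those of its imaginary part. By Carleman's criterion, the moments $\tau_j$ of the probability measure $|\nu|/|\nu|(\R)$ satisfy
\begin{equation}\label{carl}
 \sum_j\tau_j^{-1/(2j)}<\infty .
\end{equation}
Since $t\le1+1/|x|$, we have $\tau_{k-2}\le C^{2k}M_k$, and we may assume $C^{2k}M_k\ge1$. The sequence $\tau_j^{1/j}$ is nondecreasing. So for $k\ge j+2$,
\[ \tau_j^{1/(2j)}\le\bigl(CM_k^{1/(2k)}\bigr)^{k/(k-2)}\le\bigl(CM_k^{1/(2k)}\bigr)^{1+2/j}. \]
Taking the infimum over $k$ and using \eqref{carl}, we find $\sum_j\gamma_{j+2}^{-1-2/j}<\infty$. For those $j$ with $\gamma_{j+2}\le j^2$ the factor $\gamma_{j+2}^{2/j}$ is bounded, and for the others $1/\gamma_{j+2}<j^{-2}$. This proves \eqref{criterion}.
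\end{proof}

\section{Total extension from bounded domains}
\label{sec:bounded}

The operator of Section~\ref{sec:special} uses values of $f$ arbitrarily far from the boundary. On a bounded domain we use instead kernels that reproduce degree $N$ at distance about $N^{-2}$. This relation between degree and distance goes back to Mityagin \cite{Mityagin}; see also \cite{PawPle} and the optimal finite reflections in \cite{EFJ}.

\subsection{Kernels and cutoff functions}

\begin{proposition}\label{prop:psiN}
For $N\ge2$ there is a kernel $\psi_N$, supported in $[1,N^2]$, that reproduces degree $N$ and satisfies
\[ K_j(\psi_N)\le C^{j+1}\min\bigl((j!)^{5/2},N^{2j}\bigr),\qquad j\ge0, \]
with an absolute constant $C$.
\end{proposition}

\begin{proof}
Put
\[ \lambda(z)=\frac{1-z^2}{1-z^2/N^2},\qquad W(z)=z\Bigl(\frac{N-z}{N+z}\Bigr)^Ne^{-z^{4/5}} . \]
If $\deg Q\le N$, the zero of $W$ at $N$ cancels the pole of $Q(\lambda(z))$. So \eqref{cauchy} applies to $F=Q(\lambda(z))W(z)$, with $\lambda(1)=0$ and $W(1)\ge c$. For real $y$,
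\[ 1\le\lambda(iy)\le\min(1+y^2,N^2),\qquad \Bigl|\frac d{dy}\lambda(iy)\Bigr|\ge\frac{|y|}{(1+y^2)^2}, \]
and $|W(iy)|=|y|\exp(-\cos(2\pi/5)|y|^{4/5})$. The substitution $\lambda=\lambda(iy)$ gives a kernel that reproduces degree $N$, with $|\psi_N(\lambda(iy))|\le C(1+y^2)^2\exp(-c|y|^{4/5})$. The two upper bounds for $\lambda(iy)$ give the two bounds for $K_j$.
\end{proof}

Let $\Omega$ be a special Lipschitz domain for the moment. For $N=1,2,4,\ldots$ put
\[ L=2N\log(2N),\qquad b_j=\min(j^{5/4},L)+\frac{j^2}L\quad(j\ge1). \]
The $b_j$ increase, $b_j\ge j$, and
\[ \sum_j\frac1{b_j}\le\sum_jj^{-5/4}+\sum_j\frac L{L^2+j^2}\le C \]
uniformly in $N$. As in \cite[\S\S1.3--1.4]{Hormander}, convolve the indicator function of $\{d\le3/(8N^2)\}$ with the normalized indicator functions of the centered cubes of side $c/(N^2b_j)$, $j\ge1$. For small $c$ we obtain a smooth function $\zeta_N$ that equals $1$ for $d\le1/(4N^2)$ and $0$ for $d\ge1/(2N^2)$. Letting each derivative fall on a different factor gives
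\begin{equation}\label{cutoff}
 |D^k\zeta_N|\le(CN^2b_m)^k,\qquad 0\le k\le m .
\end{equation}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}(a)]
We first construct an operator of bounded range on a special Lipschitz domain. Put $S_1=0$ and $S_N=S_{\psi_N}$ for $N\ge2$, and define on $\Omega^-$
\[ Ef=\sum_{N=1,2,4,\ldots}\zeta_N\,(S_{2N}f-S_Nf). \]
Then $Ef=0$ for $d\ge1/2$. The layers $Z_N=\{1/(8N^2)<d<1/N^2\}$ cover $\{0<d<1\}$, and on $Z_N$ the sum telescopes to
\[ Ef=(1-\zeta_N)S_Nf+\zeta_NS_{2N}f . \]
Hence $|Ef|\le CH|f|$, and $Ef(x)$ uses only values of $f$ within a fixed distance of $x$. Let $f\in C_c^\infty(\R^n)$. Since $K_q(\psi_N)$ is bounded in $N$, Taylor's formula gives $Ef-f=O(d^q)$ for every $q$.

Let $x\in Z_N$, $m\ge1$ and $l=\min(m,N-1)$, and take $P$ as in Proposition~\ref{prop:deriv}. Near $x$ we have $EP=P$, and $\deg P<m$, so $D^mEf=D^mE(f-P)$. Leibniz's rule, \eqref{cutoff}, Proposition~\ref{prop:deriv} and $k!\le b_m^k$ give
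\begin{equation}\label{layer}
 |D^mEf(x)|\le C^{m}\frac{(N^2b_m)^m}{l!}\sum_{j=l}^mN^{-2j}K_j\,H|D^jf|(x),
\end{equation}
where $K_j\le C^{j+1}\min((j!)^{5/2},N^{2j})$ by Proposition~\ref{prop:psiN}. For $m=1$ the coefficients in \eqref{layer} are bounded in $N$. We show that for $m\ge2$ they are at most $(C\Lambda_m)^m$.

If $m<N$, then $l=m$ and $b_m\le2m^{5/4}$. The only coefficient is at most $C^mm^{5m/4}(m!)^{3/2}\le(Cm^{11/4})^m\le(C\Lambda_m)^m$.

If $m\ge N$, then $1/l!\le C^NN^{-N}\le C^me^{-L/2}$ and $N^{-2j}K_j\le C^m$. So the coefficients are at most $(CX)^m$, where
\[ X=N^2\Bigl(L+\frac{m^2}L\Bigr)e^{-L/(2m)} . \]
If $2N\le\sqrt m$, then $N\le L\le m$, and $X\le2m^2N^2/L\le m^{5/2}\le C\Lambda_m$. Otherwise $N=L/(2\log2N)\le L/\log m$, and with $u=L/m$ we get
\[ X\le\Lambda_m\,(u^3+u)e^{-u/2}\le C\Lambda_m . \]
Since $\Lambda_m$ increases, Proposition~\ref{prop:glue} gives $\|E\|_{m,p}\le(C\Lambda_m)^m$.

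Now let $\Omega$ be a bounded Lipschitz domain. Cover $\partial\Omega$ by finitely many balls $U_i$ such that, in the doubled ball $2U_i$, the domain coincides with a rotated special Lipschitz domain. Let $E_i$ be the operator above for that domain, dilated so that its range is less than half the radius of $U_i$. Rotation and dilation cost a factor $C^m$. By the last sentence of Proposition~\ref{prop:deriv}, the estimate \eqref{layer} is local, and so is the mollification in Proposition~\ref{prop:glue}. Thus $E_if$ is determined on $U_i$ by $f|_\Omega$, and its norm in $W^{m,p}(U_i)$ is at most $(C\Lambda_m)^m\|f\|_{m,p}$. Choose Gevrey functions $\sigma_i\in C_c^\infty(U_i)$ with $\sum_i\sigma_i=1$ near $\partial\Omega$ and $|D^k\sigma_i|\le C^{k+1}(k!)^2$. Put
\[ Ef=\sum_i\sigma_iE_if+\Bigl(1-\sum_i\sigma_i\Bigr)\mathbf 1_\Omega f . \]
Since $(k!)^2\le(C\Lambda_m)^k$ for $k\le m$, Leibniz's rule completes the proof.
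\end{proof}

\subsection{The lower bound}

The bound on $L^p$ forces the extension of a polynomial to separate from that polynomial very close to $\Omega$, and this makes its high derivatives large.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}(b)]
After a translation and a dilation we may assume that $\Omega\subset\{0<x_1<1\}$ and $\inf_\Omega x_1=0$. Let $V(s)$ be the volume of $\Omega\cap\{x_1<s\}$. The cone condition gives $V(s)\ge cs^n$ for $s\le1$. Call $s$ \emph{good} if
\[ V(\lambda s)\le\lambda^{n+1}V(s)\qquad\text{for all }\lambda\ge1 . \]
A point where $V(s)/s^{n+1}$ attains its maximum on $[\varepsilon,\infty)$ is good. This quotient tends to infinity as $s\to0$, so there are arbitrarily small good $s$. If $\Omega$ is convex, a homothety centered at a boundary point with $x_1=0$ shows that every $s$ is good.

Let $m$ be large and $N=\lceil m/\log m\rceil$. Suppose that $[N^{-2},4N^{-2}]$ contains a good $s$. This happens for infinitely many $m$, and for all $m$ if $\Omega$ is convex. If $p=\infty$ we do not need this assumption and take $s=N^{-2}$. Define a polynomial $Q$ of degree $D=(n+2)(N-1)<m$ by
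\[ Q(\sin^2\theta)=\Bigl(\frac{\sin N\theta}{N\sin\theta}\Bigr)^{2n+4}, \]
and let $f(x)=Q(x_1)$. On $(0,1]$ we have $0\le Q(t)\le\min(1,(s/t)^{n+2})$. Summing over the slabs $2^is\le x_1<2^{i+1}s$ gives
\[ \|f\|_{L^p(\Omega)}\le C_0V(s)^{1/p}. \]
By Bernstein's inequality, $|Q|\le C^D$ at complex points within distance $1$ of $[0,1]$. Cauchy's estimate and $D\log D\le Cm$ then give
\begin{equation}\label{fnorm}
 \|f\|_{m,p}\le C^DD!\le C^m .
\end{equation}

The function $Q(-t)$ increases for $t>0$, and $Q(-R/N^2)\to(\sinh\sqrt R/\sqrt R)^{2n+4}$ as $N\to\infty$. Fix $R$ so that $Q(-R/N^2)\ge C_0\|E\|_{0,p}+1$ for all large $N$. Put $\rho=(R+1)s$ and $\Omega_\rho=\{x:\operatorname{dist}(x,\Omega)\le\rho\}$. The translate of $\Omega\cap\{x_1<s\}$ by $-\rho e_1$ lies in $\Omega_\rho\cap\{x_1\le-R/N^2\}$. So $h=Ef-f$ satisfies
\begin{equation}\label{hlower}
 \|h\|_{L^p(\Omega_\rho)}\ge\|f\|_{L^p(\Omega_\rho)}-\|E\|_{0,p}\|f\|_{L^p(\Omega)}\ge V(s)^{1/p}\ge cN^{-2n}.
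\end{equation}

On the other hand, $h$ is smooth and vanishes on $\Omega$, and $D^mh=D^mEf$ because $\deg f<m$. Since $\Omega$ is Lipschitz, there are a constant $C_1$ and finitely many unit vectors $e$ with the following property: for small $\rho$, every $x\in\Omega_\rho\setminus\Omega$ has $x+C_1\rho e\in\Omega$ for one of them. Taylor's formula at that point reads
\[ h(x)=\frac{(-1)^m}{(m-1)!}\int_0^{C_1\rho}t^{m-1}\,\partial_e^mEf(x+te)\,dt . \]
Minkowski's inequality and \eqref{fnorm} give
\[ \|h\|_{L^p(\Omega_\rho)}\le\frac{C^m}{m!\,N^{2m}}\,\|E\|_{m,p}. \]
Together with \eqref{hlower} this yields $\|E\|_{m,p}\ge c^m\,m!\,N^{2m}\ge(c\Lambda_m)^m$. Finitely many small values of $m$ are covered by decreasing $c$, since $\|E\|_{m,p}\ge1$.
\end{proof}

\end{document}
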